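# Dynamic Random Subjective Expected Utility with Arbitrary Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize Dynamic Random Subjective Expected Utility (DR-SEU) when the agent's private information has an arbitrary distribution and the horizon is finite or infinite. Earlier characterizations of history-dependent choice on decision trees need finitely many types and finitely many periods. Four axioms are necessary and sufficient, and only one of them links different periods. The representation is countably additive and essentially unique, and Contraction History Independence turns out to be redundant. In the same generality we characterize correct beliefs, the absence of unforeseen contingencies, uninformative tie-breaking, Evolving SEU and Gradual Learning.

## 1 Introduction

Dynamic stochastic choice models describe an agent whose beliefs and tastes move in ways that an analyst cannot see. Frick, Iijima and Strzalecki (2019), henceforth FIS, axiomatized such an agent on decision trees with lotteries. Duraj (2018) added observable payoff-relevant states and beliefs about them. His main result, Theorem 2, characterizes DR-SEU through Contraction History Independence (CHI), Linear History Independence (LHI), History Continuity, and a list of static axioms imposed after every history.

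Both papers assume a finite horizon and finitely many types in each period. This excludes an agent who sees a normally distributed signal, or whose risk aversion has a density. The restriction is central to the proofs, which isolate each type by a separating history of positive probability.

In this paper we remove both restrictions and use fewer axioms across periods. Instead of isolating types, we combine finitely many decision problems into a single tree that reveals all of the choices at once. A compactness argument then gives one probability measure that explains all the data.

The paper is closest to Duraj (2018) and FIS, from whom we take the domain, LHI, and the device of mixing with a constant act to reach a desired menu. That choice from a mixture of menus reveals the choice from each of them goes back to Gul and Pesendorfer (2006); see also Lin (2020). Lu (2016) treats static choice over acts, including a test of calibration under deterministic taste. Lu and Saito (forthcoming) allow infinitely many Lipschitz utilities and an infinite horizon, but their observable is the long-run frequency of choice under an ergodic process, not history-dependent choice. Li (2022), Chambers, Masatlioglu and Turansick (2024) and Kashaev et al. (2023) study joint choice from exogenous menus with general utilities. Li reports that an early version of the second paper also treated expected utility over finitely many prizes, which is related to our Proposition 1.

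Section 2 gives the model and the results. Theorem 1 characterizes DR-SEU with arbitrary tie-breaking; its one-period case is a static theorem without finiteness. Theorem 2 treats beliefs and gives the condition that takes over the role of History Continuity. Theorem 3 treats Evolving SEU and Gradual Learning. Section 3 concludes, and the appendices contain the proofs.

### 1.1 An example

With infinitely many types one cannot simply delete the finiteness axioms and keep the others. Take two dates, no objective uncertainty and three prizes, so that normalized non-constant tastes form a circle. At date 0 the agent values a menu $A$ by $\int\max_A u\,d\nu$, where $\nu$ is uniform on the circle. At date 1 her taste is drawn from a purely atomic distribution whose atoms are dense.

She strictly prefers an enlarged menu exactly when a new option will be strictly better than the old ones with positive probability, because both statements say that a certain open subset of the circle is nonempty. So she satisfies the Sophistication axiom used by Ahn and Sarver (2013), FIS and Duraj (2018). Yet no rescaling of her utilities satisfies a Bellman equation (see Appendix D). Axiom 7 below supplies the missing condition.

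## 2 Dynamic Random Subjective Expected Utility

**Set up.** Let $Z$ be any set of at least two prizes, fix $z_0\in Z$, and let $T\in\{0,1,\dots,\infty\}$. At date $t$ there is a finite set $S_t$ of objective states and a set $X_t$ of consequences. An *act* maps $S_t$ to simple lotteries on $X_t$. A *menu* is a nonempty finite set of acts, and $\mathcal A_t$ is the set of menus. We have $X_t=Z\times\mathcal A_{t+1}$ for $t<T$, and $X_T=Z$ if $T$ is finite.

Write $x_t(z)$ for the consequence that pays $z$ at date $t$ and $z_0$ ever after. For $T=\infty$ we accept any solution of the recursion that contains these consequences. The union of the finite-horizon domains, each padded with $z_0$, is one.

We identify consequences and lotteries with constant acts. Menus are mixed by Minkowski sums, and $b(A)$ is the equally weighted average of the acts in $A$.

Let $V_t$ be the vector space spanned by differences of acts. An *order* is a strict total order on $V_t$ that is invariant under translations and positive scalings. It ranks acts without indifference and satisfies the independence axiom. A random order is one for which each $\{v\succ0\}$ is measurable.

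**The observable.** A menu $A_{t+1}$ is *reachable* from $(f_t,s_t)$ if $f_t(s_t)$ gives positive probability to some $(z,A_{t+1})$. A *history* is a sequence $h=(A_k,f_k,s_k)_{k\le t}$ in which $f_k\in A_k$ and each $A_{k+1}$ is reachable from $(f_k,s_k)$. The analyst observes numbers $\rho(h)\ge0$, with $\rho(\emptyset)=1$ and
$$\sum_{f\in A}\sum_s\rho(h,A,f,s)=\rho(h)$$
for every $A$ reachable after $h$. Every menu in $\mathcal A_0$ is reachable at the start. Thus $\rho(h)$ is the product of the conditional probabilities along $h$ in Duraj (2018). Nothing below changes if a menu counts as reachable whenever the act leads to it in some state.

### 2.1 Representations

**Definition 1.** A *DR-SEU representation* of $\rho$ consists of a countably additive probability space $(\Omega,\mathcal F,\mu)$ and, for each $t$, a random state $\mathbf s_t$, a random belief $q_t\in\Delta(S_t)$, random utilities $(u_t(x))_{x\in X_t}$ and a random tie-breaking order, such that:

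1. There is a countable subset of $X_t$ on which $u_t$ is almost surely non-constant.
2. Let $\succ_t$ rank acts by $w_t(f)=\sum_sq_t(s)u_t(f(s))$ and then by the tie-breaking order. For every history,
$$\rho(h)=\mu(C(h)),\qquad C(h)=\{f_k=\max\nolimits_{\succ_k}A_k\text{ and }\mathbf s_k=s_k\text{ for all }k\le t\}.\tag{1}$$

Condition 1 is the measurable form of non-triviality, since an event in the product $\sigma$-algebra of $\mathbb R^{X_t}$ depends on countably many coordinates. We use three $\sigma$-algebras, each completed by the null sets:

- $\mathcal G_t$ is generated by $\succ_0,\dots,\succ_t$ and $\mathbf s_0,\dots,\mathbf s_{t-1}$.
- $\mathcal K_t$ is generated by the events $\{w_k(v)>0\}$ for $k\le t$, $v\in V_k$, and by $\mathbf s_0,\dots,\mathbf s_{t-1}$. It leaves out tie-breaking.
- $\mathcal F_t$ is generated by $(q_k,u_k,\mathbf s_k)_{k\le t}$.

**Definition 2.** The representation has *correct interim beliefs* if $\mu(\mathbf s_t=s\mid\mathcal G_t)=q_t(s)$ for all $t,s$. It has *no unforeseen contingencies* if $q_t(\mathbf s_t)>0$ almost surely for all $t$. It has *uninformative ties* if each $\succ_t$ is conditionally independent, given $\mathcal K_t$, of the collection of all states and all other orders $\succ_k$.

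**Definition 3.** It is an *Evolving SEU* representation with discount factor $\delta>0$ if there are random felicities $v_t$ such that, for all $t<T$, $z$ and $A$, almost surely
$$u_t(z,A)=v_t(z)+\delta\,\mathbb E\Big[\max_{f\in A}w_{t+1}(f)\,\Big|\,\mathcal F_t\Big].\tag{2}$$
Here we require $\mathbb E[\,|u_{t+1}(x)|\mid\mathcal F_t]<\infty$ almost surely for each $x$, and set $v_T=u_T$. It is a *Gradual Learning* representation if also $\delta<1$ and $v_t(z)=\mathbb E[v_{t+1}(z)\mid\mathcal F_t]$.

### 2.2 Axiomatic Characterizations

#### 2.2.1 Axioms for DR-SEU

**Axiom 1: Extremeness.** $\rho(h)=0$ if some $f_k$ is not an extreme point of the convex hull of $A_k$.

**Axiom 2: Mixture Consistency.** Let $h$ be a history, $k$ one of its dates, $\lambda\in(0,1)$ and $B\in\mathcal A_k$. If $\lambda A_k+(1-\lambda)B$ is reachable at date $k$ of $h$, then
$$\rho(h)=\sum_{g\in B}\rho\big(h_{-k},(\lambda A_k+(1-\lambda)B,\ \lambda f_k+(1-\lambda)g,\ s_k)\big).$$

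Here $h_{-k}$ is $h$ without its date-$k$ entry. Intuitively, mixing an unrelated problem into the date-$k$ menu changes neither the choice from $A_k$ nor what that choice predicts. The axiom is LHI extended to the last date of the history.

**Proposition 1.** *Axioms 1 and 2 hold if and only if there are random orders $\succ_t$ and random states $\mathbf s_t$ satisfying (1). Their joint law is unique.*

**Corollary 1.** *In Theorem 2 of Duraj (2018), CHI follows from LHI and the static representation after each history. The same holds in the one-state setting of FIS.*

We read LHI as it is used in the proof of Duraj's Lemma 9: mixed histories of probability zero are dropped.

**Combining decision problems.** Fix finite collections of menus $\mathcal M_0,\dots,\mathcal M_t$. Going backwards, let $C_k$ be the equally weighted mixture of the menus in $\mathcal M_k$ and a singleton $\{r_k\}$, where $r_k=(z_0,C_{k+1})$ for $k<t$ and $r_t$ is arbitrary. Every act of $C_k$ leads to $C_{k+1}$ in every state. Each extreme point of $C_k$ is a mixture of exactly one act from each $A\in\mathcal M_k$, which we call the *pick* from $A$.

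An *observable event* $E$ is a statement about finitely many picks and states. Its frequency $\rho[E]$ is the sum of $\rho$ over the histories through $C_0,\dots,C_t$ that satisfy it. Under Axioms 1 and 2, this number does not depend on the collections used (Appendix A).

Let $[A\succ_tB]$ be the event that the date-$t$ pick from $A\cup B$ lies outside $B$. For a menu $D$ of constant acts and $\alpha\in(0,1)$, put
$$[A\succ_tB]_{\alpha,D}=\big[(1-\alpha)A+\alpha\{b(D)\}\ \succ_t\ (1-\alpha)B+\alpha D\big].$$
So $B$ comes with a bonus: the right to choose from $D$ instead of receiving its average.

**Axiom 3: Archimedean Yardstick.** For each $t$ there are menus $D_n$ of constant acts with
$$\lim_{n\to\infty}\ \sup_{A\in\mathcal A_t}\ \lim_{\alpha\to1}\ \rho\big[A\succ_t\{b(A)\}\big]_{\alpha,D_n}=0.$$

That is, choosing from $A$ is rarely infinitely more valuable than choosing from $D_n$. The axiom cannot be dropped. Let $T=0$ and $Z=\mathbb N$, with one state, and rank two lotteries by the probability of the largest prize at which they differ. This satisfies Axioms 1 and 2 but not Axiom 3.

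The yardstick separates strict preference from tie-breaking. Define the frequency of the *strict comparison* $[A\gg_tB]$ as that of $[A\succ_tB]_{\alpha,D_n}$, letting first $\alpha\to0$ and then $n\to\infty$. Boolean combinations of strict comparisons and observable events get their frequencies in the same way. Lemma 2 shows that the limits exist and do not depend on the yardstick. A *strict event* is a Boolean combination of strict comparisons and statements about states.

**Axiom 4: State Independence.** $\rho\big[\{f\}\gg_t\{f(s):s\in S_t\}\big]=0$ for every $t$ and every act $f$.

An act is never strictly better than the best of its own outcomes received for sure. This is a choice version of Duraj's Weak Dominance. Neither Axiom 3 nor Axiom 4 conditions on a history.

**Theorem 1.** *For every $T\le\infty$, $\rho$ has a DR-SEU representation if and only if it satisfies Axioms 1–4.*

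#### 2.2.2 Beliefs and tie-breaking

For a menu $D$ of constant acts, let $\mathrm{Bet}(D,s)$ consist of the acts that pay some $d\in D$ in state $s$ and $b(D)$ otherwise. Let $\mathrm{Lot}(D,r)=rD+(1-r)\{b(D)\}$. The agent selects her own prize in both menus, so comparing them reveals whether $q_t(s)>r$, whatever non-constant taste she has on $D$.

Let $\mathcal H_t$ be the observable events about picks up to date $t$ and states before $t$. Let $\mathcal H_t^*$ be the strict events about the same dates.

**Axiom 5: Calibration.** For all $t$, $H\in\mathcal H_t$, $D$, $s$ and $r\in(0,1)$,
$$\rho[H,\ \mathrm{Bet}(D,s)\gg_t\mathrm{Lot}(D,r),\ s_t=s]\ \ge\ r\,\rho[H,\ \mathrm{Bet}(D,s)\gg_t\mathrm{Lot}(D,r)].$$

**Axiom 5′: No Surprises.** For all $t$, $D$ and $s$, $\ \lim_{r\to0}\rho[\mathrm{Lot}(D,r)\gg_t\mathrm{Bet}(D,s),\ s_t=s]=0$.

**Axiom 6: Ties Do Not Forecast.** For all $t$, $r\in(0,1)$ and observable events $E$ about $s_t$ and later dates,
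$$\sup_{H\in\mathcal H_t}\big(\rho[H\cap E]-r\rho[H]\big)=\sup_{H\in\mathcal H_t^*}\big(\rho[H\cap E]-r\rho[H]\big).$$

Axiom 5 says that bets accepted over a chance $r$ are won at least that often. Axiom 6, in the spirit of Blackwell (1953), says that an analyst who bets on the future gains nothing from knowing how ties were broken.

**Theorem 2.** *A DR-SEU representation of $\rho$ has*

*(a) correct interim beliefs if and only if $\rho$ satisfies Axiom 5;*

*(b) no unforeseen contingencies if and only if $\rho$ satisfies Axiom 5′;*

*(c) uninformative ties if and only if $\rho$ satisfies Axiom 6.*

**Remark 1.** Duraj's model, in the form given in his Appendix B, is a special case with finitely many types and uninformative ties. Each of his tie-breaking rules is a static choice function satisfying Axioms 1 and 2. By Proposition 1 with $T=0$ it comes from a random order, and these orders can be drawn independently given the types. Our tie-breakers need not be SEU.

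#### 2.2.3 Evolving SEU and Gradual Learning

Fix $t<T$. For a lottery $p$ on $X_t$, let $A(p)=\sum_{(z,A)}p(z,A)\,A$ be its average continuation menu. Put $m(A)=\max_{f\in A}w_{t+1}(f)$.

A *swap* consists of a stake $c>0$ and finitely many triples $(H_i,p_i,p_i')$. The $H_i$ are disjoint strict events about comparisons and states at dates up to and including $t$. The lotteries $p_i$ and $p_i'$ have the same marginal on $Z$. The swap's gains today and tomorrow are
$$\eta=c\sum_i\mathbf 1_{H_i}\big(u_t(p_i)-u_t(p_i')\big),\qquad \xi=c\sum_i\mathbf 1_{H_i}\big(m(A(p_i))-m(A(p_i'))\big).$$

**Axiom 7: Sequential Sophistication.** For every $t<T$, with all relations holding almost surely:

(i) If a swap has $\xi\le0$, then $\eta\le0$.

(ii) If a sequence of swaps has $\xi_1\ge\xi_2\ge\dots\ge0$, then $\xi_n\to0$ if and only if $\eta_n\to0$.

The axiom is a condition on $\rho$ alone. Part (i) says that $\rho[H,A(p)\gg_{t+1}A(p')]=0$ implies $\rho[H,\{p\}\gg_t\{p'\}]=0$. The inequalities in (ii) are statements of the same kind, because a difference of swaps is a swap (Appendix D). Finally, $\xi_n\to0$ means that for each constant menu $D$ the frequency of
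$$\xi_n>\max_Du_{t+1}-u_{t+1}(b(D))>0$$
vanishes. On each $H_i$ this is a pair of strict comparisons between mixtures. The same applies to $\eta_n$.

Constant sequences in (ii) give the usual Sophistication. The axiom also covers separability, monotonicity and indifference to timing, which therefore need not be listed.

**Axiom 8: Constant Discounting.** There is $\delta\in(0,1)$ such that, for all $t<T$ and $z$, neither of
$$(z_0,\{x_{t+1}(z)\})\qquad\text{and}\qquad\delta\,x_t(z)+(1-\delta)\,x_t(z_0)$$
is strictly preferred to the other at date $t$ with positive frequency.

A prize tomorrow is as good as a chance $\delta$ of it today. This condenses the stationarity axioms of FIS.

**Theorem 3.** *Let $T\le\infty$ and let $\rho$ satisfy Axioms 1–4. Then $\rho$ has an Evolving SEU representation if and only if it satisfies Axiom 7. It has a Gradual Learning representation if and only if it satisfies Axioms 7 and 8.*

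### 2.3 Uniqueness

Let $y_0=x_t(z_0),y_1,y_2,\dots$ be a sequence on which $u_t$ is almost surely non-constant, and let $J$ be the first index with $u_t(y_J)\ne u_t(y_0)$. *Normalize* $u_t$ so that $u_t(y_0)=0$ and $|u_t(y_J)|=1$. Any two representations can be normalized along common sequences.

**Proposition 2.** *In a normalized representation, $q_t$ and $u_t$ are $\mathcal K_t$-measurable. All representations of $\rho$ normalized along the same sequences have the same joint law of $(q_t,u_t,\succ_t,\mathbf s_t)_t$.*

## 3 Conclusion

We have characterized DR-SEU, its belief restrictions and its two Bayesian special cases with no restriction on the number of types or periods. Three questions are left open here. We do not characterize when the tie-breakers are themselves SEU, or when utilities are continuous in continuation menus. For $T=\infty$ we obtain the Bellman equation but no transversality condition.

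## Appendix A: Random orders

We begin with three facts about menus. First, for any order and positive weights summing to one,
$$\max\sum_i\lambda_iA_i=\sum_i\lambda_i\max A_i,\tag{3}$$
and every other selection of summands gives a strictly worse act. Second, the maximum of a menu is an extreme point.

Third, every extreme point $c$ is the maximum under some order $\succ_c$. Rank first by a linear functional that is uniquely maximized at $c$, and break ties lexicographically along a well-ordered basis. By (3), an extreme point $c$ of a mixture therefore has a unique decomposition, and its pick from $A$ is $\max_{\succ_c}A$.

### Proof of Proposition 1

**Necessity.** Axiom 1 holds because maxima are extreme. By (3), the event $\{f=\max A\}$ is the disjoint union over $g\in B$ of the events $\{\lambda f+(1-\lambda)g=\max(\lambda A+(1-\lambda)B)\}$. This gives Axiom 2.

**Sufficiency.** The set $O_t$ of orders is closed in $\{0,1\}^{V_t}$, since each defining condition involves finitely many vectors. So $\Omega^*=\prod_t(O_t\times S_t)$ is compact. Let $\mathcal E$ be the algebra generated by the sets $\{v\succ_t0\}$ and $\{\mathbf s_t=s\}$. Its members are open and compact. They are exactly the observable events, with picks read as maxima.

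*Step 1: finitely many menus.* Fix $\mathcal M_0,\dots,\mathcal M_t$ and the combined menus $C_0,\dots,C_t$. By Axiom 1, the histories $(C_k,c_k,s_k)_{k\le t}$ with every $c_k$ extreme have total mass one. Put the mass of each on a point of $\Omega^*$ whose first coordinates are $(\succ_{c_k},s_k)_{k\le t}$. Call the resulting probability $P_{\mathcal M}$.

Take a history $h=(A_k,f_k,s_k)_{k\le l}$ with $l\le t$ and $A_k\in\mathcal M_k$. Write $C_k=\lambda_kA_k+(1-\lambda_k)B_k$, and apply Axiom 2 at the dates $0,1,\dots,l$ in this order. Each application is permitted: when we come to date $k\ge 1$, the previous act has been replaced by an act of $C_{k-1}$, from which $C_k$ is reachable. We obtain
$$\rho(h)=\sum_{g_0\in B_0,\dots,g_l\in B_l}\rho\big((C_k,\ \lambda_kf_k+(1-\lambda_k)g_k,\ s_k)_{k\le l}\big).$$
Terms containing a non-extreme act vanish. The other terms are those in which each $c_k$ is extreme and has pick $f_k$ from $A_k$. Summing out the dates after $l$ gives $\rho(h)=P_{\mathcal M}(C(h))$.

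*Step 2: all menus.* The finitely additive probabilities on $\mathcal E$ form a compact subset of $[0,1]^{\mathcal E}$. Each equation $P(C(h))=\rho(h)$ defines a closed subset, and by Step 1 any finitely many of these intersect. Hence some $P$ satisfies all the equations. A countable disjoint union of members of $\mathcal E$ that lies in $\mathcal E$ has only finitely many nonempty terms, by compactness. So $P$ is countably additive and extends uniquely to $\sigma(\mathcal E)$.

**Uniqueness.** By (3), each $E\in\mathcal E$ is the disjoint union of the sets $C(h)$ over the histories through suitable combined menus that satisfy $E$. Hence $P(E)=\rho[E]$ for every $P$ satisfying (1). This also shows that $\rho[E]$ is well defined. ∎

### Proof of Corollary 1

The static representations give Axiom 1. By (3) they also give Axiom 2 when $k$ is the last date $t$ of the history.

For $k<t$ we use induction on $t$. Let $h'$ be the history up to $t-1$, and let $G$ be the set of its mixed versions. By induction $\rho(h')=\sum_{g\in G}\rho(g)$. If this is zero, both sides of Axiom 2 vanish. Otherwise LHI says that the date-$t$ probabilities conditional on $h'$ and on $G$ agree, and multiplying gives Axiom 2. So Proposition 1 applies.

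CHI concerns two histories that differ only in that $A_k$ is enlarged to $B_k$, with the same conditional probability of $(f_k,s_k)$. Cut both histories at date $k$. The event $C(\cdot)$ of the one with $B_k$ is contained in that of the other, and the two have the same probability. They therefore agree almost surely, and so do the events of the full histories. Subsequent conditional choice is the same after both, which is CHI. ∎

## Appendix B: Proof of the main result

Work on any probability space carrying orders and states that satisfy (1). Fix a date and drop it from the notation. For a menu $A$ put $e_A=\max A-b(A)\succeq0$. By (3),
$$[A\succ B]_{\alpha,D}=\{(1-\alpha)(\max A-\max B)\succ\alpha e_D\}.\tag{4}$$
These events shrink as $\alpha$ grows. The inner limit in Axiom 3 is thus the probability of the complement of
$$G_{n,A}=\{e_A\preceq Ke_{D_n}\text{ for some }K\in\mathbb N\}.$$

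A *leading term* of $\succ$ is a random linear functional $w$ on $V$ with two properties:

- **(L1)** For each $v$, almost surely, $w(v)>0$ implies $v\succ0$.
- **(L2)** There is a countable set of constant vectors on which $w$ is almost surely not identically zero.

By (L1), almost surely $w(e_A)=\max_Aw-w(b(A))\ge0$.

**Lemma 1.** *Axiom 3 holds at a date if and only if the order at that date has a leading term $w$. In that case $\mu(w(e_{D_n})>0)\to1$ for every yardstick $(D_n)$.*

**Proof.** *Step 1.* Let $w$ be a leading term. By (L2) there are finite sets $Y_n$ of consequences, viewed as constant menus, with $\mu(w(e_{Y_n})>0)\to1$. On that event, for each $A$, almost surely $e_A\preceq Ke_{Y_n}$ for some $K$. So $(Y_n)$ is a yardstick.

If $(D_n)$ is any yardstick, then $w(e_{D_n})>0$ almost surely on $G_{n,Y_j}\cap\{w(e_{Y_j})>0\}$. Letting $n\to\infty$ and then $j\to\infty$ proves the last assertion.

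*Step 2.* Assume Axiom 3, and put $\varepsilon_n=1-\inf_A\mu(G_{n,A})$, so that $\varepsilon_n\to0$. We may assume $\varepsilon_n<1$ for all $n$. Then $D_n$ is not a singleton, and $e_{D_n}\succ0$.

For $a\in A$ we have $-(|A|-1)e_A\preceq a-b(A)\preceq e_A$, because the vectors $a-b(A)$ sum to zero. It follows that $e_A\preceq|A\cup B|\,e_{A\cup B}$, and hence $G_{n,A\cup B}\subset G_{n,A}\cap G_{n,B}$.

Choose increasing menus $A_j$ with $\mu(G_{n,A_j})\to1-\varepsilon_n$, and set $G_n=\bigcap_jG_{n,A_j}$. For every $A$,
$$\mu(G_n\cap G_{n,A})\ge\lim_j\mu(G_{n,A_j\cup A})\ge1-\varepsilon_n=\mu(G_n).$$
So $G_n\subset G_{n,A}$ almost surely. The sets $G_n$ cover $\Omega$ up to a null set. Let $e=e_{D_n}$ for the first $n$ with $\omega\in G_n$, and let $e=e_{D_1}$ on the null set.

*Step 3.* Call $v$ *bounded* if $-Ke\prec v\prec Ke$ for some $K$. Each $v$ is almost surely bounded: write $v=c(f-g)$ and apply Step 2 to $A=\{f,g\}$.

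For bounded $v$ define, as in Hausner (1954),
$$\mathrm{st}(v)=\inf\{r\in\mathbb Q:v\prec re\}.$$
We have $re\prec v\prec r'e$ whenever $r<\mathrm{st}(v)<r'$. Such inequalities can be added and scaled. So $\mathrm{st}$ is linear on the subspace of bounded vectors, $\mathrm{st}(e)=1$, and $\mathrm{st}(v)>0$ implies $v\succ0$.

Fix a basis of $V$. Let $w$ equal $\mathrm{st}$ on the bounded basis vectors and $0$ on the others, and extend it linearly. For each $v$, $w(v)=\mathrm{st}(v)$ almost surely, which gives (L1). The vector $e$ takes countably many values, all of them constant vectors, and $w(e)=1$ almost surely. This gives (L2). ∎

**Lemma 2.** *Let $w_t$ be leading terms. The frequency of any Boolean combination of observable events and strict comparisons exists. It equals the probability obtained by reading $[A\gg_tB]$ as $\{\max_Aw_t>\max_Bw_t\}$.*

**Proof.** The events (4) converge monotonically as $\alpha\to0$. If $\max_Aw>\max_Bw$, then (4) holds for small $\alpha$, almost surely. If $\max_Aw\le\max_Bw$ and $w(e_{D_n})>0$, then almost surely it fails for all $\alpha$. So the limit event differs from $\{\max_Aw>\max_Bw\}$ with probability at most $\mu(w(e_{D_n})=0)$, which tends to zero by Lemma 1. In a Boolean combination finitely many such errors add up. ∎

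### Proof of Theorem 1

**Necessity.** Axioms 1 and 2 follow from Proposition 1. The functional $w_t$ of the representation is a leading term of $\succ_t$, so Lemma 1 gives Axiom 3. Axiom 4 follows from Lemma 2, since $w_t(f)$ is an average of the numbers $u_t(f(s))$.

**Sufficiency.** Take the orders from Proposition 1, and take $w$ and $e$ from the proof of Lemma 1. We identify $v(s)$ with a constant vector.

For a finite set $Y$ of consequences, let $V(Y)$ be the finite-dimensional space of vectors supported on $Y$. Let $v\in V(Y)$ and take a small $\varepsilon>0$. Apply Axiom 4 and Lemma 2 to the acts $b(Y)\pm\varepsilon v$. This gives, almost surely,
$$\min_sw(v(s))\le w(v)\le\max_sw(v(s)).\tag{5}$$
By continuity and a countable dense set, (5) holds almost surely for all $v\in V(Y)$ at once.

Let $e^s$ equal $e$ in state $s$ and $0$ elsewhere. Define
$$q(s)=w(e^s),\qquad u(x)=w(x-x_t(z_0)).$$
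Since $e$ takes countably many values, (5) applies to $e^s$. So $q\ge0$ and $\sum_sq(s)=w(e)=1$ almost surely. On the remaining null set let $q$ be uniform.

Fix $v$. For each $n$, use (5) with a set $Y$ that supports $v$ and $D_n$. It applies almost surely to
$$v'=v-\sum_sw(v(s))\,e^s.$$
We have $w(v'(s))=0$ for every $s$, so $w(v')=0$. That is, $w(v)=\sum_sq(s)u(v(s))$ almost surely.

The utility $u$ is almost surely non-constant on the countable union of the supports of the $D_n$. Use $\succ$ itself as the tie-breaker. By (L1), ranking first by $(q,u)$ and then by $\succ$ agrees with $\succ$ almost surely on each menu. Doing this at every date gives (1). ∎

### Proof of Proposition 2

Each event $\{w_t(v)>0\}$ is a strict comparison of two singletons. So for $\sigma=\pm1$, the event $\{J=j,\ u_t(y_j)=\sigma\}$ is a strict event. On it put $d=\sigma(y_j-y_0)$, and let $d^s$ equal $d$ in state $s$ and $0$ elsewhere. Then
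$$u_t(x)>r\iff w_t(x-y_0-rd)>0,\qquad q_t(s)>r\iff w_t(d^s-rd)>0.$$
Thus $q_t$ and $u_t$ are fixed measurable functions of the strict comparisons. By Lemma 2, $\rho$ determines the joint law of these comparisons, the orders and the states. ∎

## Appendix C: Proof of Theorem 2

By Lemma 2, $\mathcal K_t\subset\mathcal G_t$. The algebras $\mathcal H_t^*$ and $\mathcal H_t$ generate $\mathcal K_t$ and $\mathcal G_t$ respectively. Put $\kappa_D=\max_Du_t-u_t(b(D))\ge0$. Then
$$\max_{\mathrm{Bet}(D,s)}w_t-\max_{\mathrm{Lot}(D,r)}w_t=(q_t(s)-r)\,\kappa_D.\tag{6}$$
By Lemma 1, almost surely $\kappa_{D_n}>0$ for some $n$.

**(a)** Let $\pi(s)=\mu(\mathbf s_t=s\mid\mathcal G_t)$. By (6), Axiom 5 says that
$$\mathbb E\big[(\pi(s)-r)\,\mathbf 1_H\,\mathbf 1_{\{q_t(s)>r,\ \kappa_D>0\}}\big]\ge0\qquad\text{for all }H\in\mathcal H_t.$$
This holds if $\pi=q_t$. Conversely, the inequality extends by approximation to all $H\in\mathcal G_t$. So $\pi(s)\ge r$ almost surely on $\{q_t(s)>r,\ \kappa_D>0\}$. Taking all rational $r$ and all $D_n$ gives $\pi(s)\ge q_t(s)$. Both sides sum to one over $s$, so they are equal.

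**(b)** By (6), the limit in Axiom 5′ equals $\mu(q_t(s)=0,\ \kappa_D>0,\ \mathbf s_t=s)$. It vanishes for all $D$ and $s$ exactly when $q_t(\mathbf s_t)>0$ almost surely.

**(c)** Let $\mathcal N_t$ be generated by $\mathbf s_t$ and all later orders and states.

*Step 1.* We show that Axiom 6 is equivalent to
$$\mathcal G_t\text{ and }\mathcal N_t\text{ are independent given }\mathcal K_t,\quad\text{for all }t.\tag{7}$$
Put $\phi=\mu(E\mid\mathcal G_t)$ and $\bar\phi=\mathbb E[\phi\mid\mathcal K_t]$. The two suprema in Axiom 6 are $\mathbb E(\phi-r)^+$ and $\mathbb E(\bar\phi-r)^+$. They agree if $\phi=\bar\phi$. If they agree for all $r$, integrating over $r\in(0,1)$ gives $\mathbb E\phi^2=\mathbb E\bar\phi^2$, and hence $\phi=\bar\phi$. The events $E$ form an algebra that generates $\mathcal N_t$, which proves the claim.

*Step 2.* We use the following standard fact. Conditional independence of two $\sigma$-algebras is preserved when part of one of them is added to the conditioning $\sigma$-algebra.

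Assume (7). At $t=0$ it is already the required property. For $t\ge1$, $\mathcal K_t$ arises from $\mathcal K_{t-1}$ by adding events of $\mathcal N_{t-1}$. So (7) at $t-1$ makes $\mathcal G_{t-1}$ independent of $(\succ_t,\mathcal N_t)$ given $\mathcal K_t$. Together with (7) at $t$, this makes $\mathcal G_{t-1}$, $\succ_t$ and $\mathcal N_t$ mutually independent given $\mathcal K_t$. Since $\mathbf s_{t-1}$ is $\mathcal K_t$-measurable, ties are uninformative.

Conversely, let ties be uninformative and let $k\le t$. The $\sigma$-algebra $\mathcal K_t$ arises from $\mathcal K_k$ by adding events about states and about orders other than $\succ_k$. So given $\mathcal K_t$, each $\succ_k$ is independent of the collection of all states and all other orders. Factoring out $\succ_0,\dots,\succ_t$ one at a time gives (7). ∎

## Appendix D: Proof of Theorem 3

**Necessity.** The menu value $m(A(p))$ is affine in $p$. So (2) gives $\eta=\delta\,\mathbb E[\xi\mid\mathcal F_t]$ for every swap, which implies Axiom 7(i). If $\xi_n\downarrow\xi_\infty\ge0$, then $\eta_n\downarrow\delta\,\mathbb E[\xi_\infty\mid\mathcal F_t]$ by conditional dominated convergence. This limit vanishes almost surely exactly when $\xi_\infty$ does, which is Axiom 7(ii).

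By (2), $u_t(x_t(z))-u_t(x_t(z_0))=v_t(z)-v_t(z_0)$. Measured from $u_t(x_t(z_0))$, the two options in Axiom 8 therefore have utilities
$$\delta\,\mathbb E[v_{t+1}(z)-v_{t+1}(z_0)\mid\mathcal F_t]\qquad\text{and}\qquad\delta\big(v_t(z)-v_t(z_0)\big).\tag{8}$$
These agree under Gradual Learning.

**Sufficiency.** Ahn and Sarver (2013) rescale finitely many utilities by ratios of probabilities. We replace these ratios by a density, which plays the part of a state-price density.

We use the Daniell–Stone theorem (Dudley 2002, Theorem 4.5.2) in the following form. Let $M$ be a vector lattice of bounded functions that contains the constants. Let $I$ be a positive linear functional on $M$ such that $I(g_n)\to0$ whenever $g_n\downarrow0$. Then $I$ is integration against a unique finite measure on $\sigma(M)$. We also use the standard fact that $M$ is dense in $L^1$ of every finite measure on $\sigma(M)$.

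Take a normalized representation and fix $t<T$. By Proposition 2, $\mathcal F_t$ is generated by $\mathcal K_t$ and $\mathbf s_t$. Every $\eta$ is $\mathcal F_t$-measurable and every $\xi$ is $\mathcal K_{t+1}$-measurable.

*Step 1: a positive operator.* The pairs $(\xi,\eta)$ form a vector space. To negate a swap, exchange $p_i$ and $p_i'$. To add swaps with stakes $c$ and $c'$, pass to a common partition, using equal lotteries where a swap is inactive. Then mix the lotteries with weights proportional to $c$ and $c'$, and use the stake $c+c'$.

Let $L$ be the space of the $\xi$, modulo null sets. It is a lattice, because $(m(A)-m(B))^+=m(A\cup B)-m(B)$. By Axiom 7(i), $\Lambda\xi=\eta$ is a well-defined positive linear operator on $L$. It satisfies $\Lambda(\mathbf 1_H\xi)=\mathbf 1_H\Lambda\xi$ for the strict events $H$ allowed in swaps, and these generate $\mathcal F_t$.

*Step 2: a local density.* Fix $\psi\in L$ with $\psi\ge0$. Let $M_\psi$ consist of the bounded $\mathcal K_{t+1}$-measurable functions $g$ on $\{\psi>0\}$ such that $g\psi$, extended by zero, lies in $L$. This is a vector lattice. It contains the constants, the indicators of null sets, the functions $\mathbf 1_H$, and the functions $\min(\xi^+,\psi)/\psi$ for $\xi\in L$. So it generates the trace of $\mathcal K_{t+1}$ on $\{\psi>0\}$.

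Put $a=1/(1+\Lambda\psi)$ and $I(g)=\mathbb E[a\,\Lambda(g\psi)]$. This functional is finite and positive. By Axiom 7(ii) and dominated convergence, $g_n\downarrow0$ implies $I(g_n)\to0$. So $I$ is given by a finite measure $\nu_\psi$, which vanishes on null sets. Write its density as $a\psi Y_\psi$, where $Y_\psi\ge0$ is $\mathcal K_{t+1}$-measurable. Replacing $g$ by $\mathbf 1_Hg$ and varying $H$ gives
$$\Lambda(g\psi)=\mathbb E[Y_\psi\,g\psi\mid\mathcal F_t]\qquad(g\in M_\psi).$$
By uniqueness of $\nu_\psi$, this identity determines $Y_\psi$ almost surely on $\{\psi>0\}$.

*Step 3: the density is strictly positive.* Suppose that $N=\{Y_\psi=0,\ \psi>0\}$ has $\mu(N)>0$. For $j\ge1$ choose $g_j\in M_\psi$ with $0\le g_j\le1$ and
$$\int|g_j-\mathbf 1_N|\,d(\mu+\nu_\psi)\le2^{-j-1}\mu(N).$$
Put $h_n=\min(g_1,\dots,g_n)$. Since $\nu_\psi(N)=0$, we have $I(h_n)\to0$, and so $\Lambda(h_n\psi)\downarrow0$. But $\int_Nh_n\,d\mu\ge\mu(N)/2$ for all $n$, so the decreasing sequence $h_n\psi$ does not tend to zero. This contradicts Axiom 7(ii).

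*Step 4: a global density.* By the uniqueness in Step 2, $Y_\psi=Y_{\psi+\psi'}=Y_{\psi'}$ almost surely where both $\psi$ and $\psi'$ are positive. Let $(y_n)$ be the normalizing sequence at date $t+1$. The functions $\psi_n=|u_{t+1}(y_n)|$ lie in $L$, and the sets $\{\psi_n>0\}$ cover $\Omega$ almost surely.

Patching the $Y_{\psi_n}$ gives a $\mathcal K_{t+1}$-measurable $Y_{t+1}>0$ that agrees with every $Y_\psi$ on $\{\psi>0\}$. Taking $\psi=\xi^\pm$ and $g=1$, we get
$$\Lambda\xi=\mathbb E[Y_{t+1}\,\xi\mid\mathcal F_t]\quad\text{and}\quad\mathbb E[Y_{t+1}|\xi|\mid\mathcal F_t]<\infty\qquad(\xi\in L).\tag{9}$$

*Step 5: rescaling.* The menu $A^0=\{x_{t+1}(z_0)\}$ has $m(A^0)=0$, and $(z,A^0)=x_t(z)$. Applying (9) to the swap between $(z,A)$ and $(z,A^0)$ gives
$$u_t(z,A)=u_t(x_t(z))+\mathbb E[Y_{t+1}\,m(A)\mid\mathcal F_t].$$
Fix any $\delta>0$, and define $c_0=1$ and $c_{t+1}=c_tY_{t+1}/\delta$. Replace $u_t$ by $c_tu_t$. Since $c_t$ is positive and $\mathcal K_t$-measurable, neither the orders nor the $\mathcal F_t$ change. The new utilities satisfy (2) with $v_t(z)=u_t(x_t(z))$, and (9) gives the required conditional integrability.

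Under Axiom 8, use the $\delta$ of that axiom. The two expressions in (8) are then equal almost surely. Since $v_t(z_0)=0$ at every date, $v_t(z)=\mathbb E[v_{t+1}(z)\mid\mathcal F_t]$. ∎

**The example of Section 1.1.** Suppose that the agent had an Evolving SEU representation. Then Axiom 7 would hold, and hence so would (9). This would give a reweighting $\nu'$ of her atomic taste distribution such that $\nu$ and $\nu'$ assign the same integral to every function $u\mapsto\max_Au-\max_Bu$. One such function is strictly positive on the circle, so $\nu'$ is finite.

The multiples of these functions form a vector lattice that can take any two values at any two distinct points of the circle. By the lattice form of the Stone–Weierstrass theorem, they are dense in the continuous functions. Hence $\nu=\nu'$. This is impossible, because $\nu$ has no atoms.

## References

Ahn, D. and T. Sarver (2013). Preference for flexibility and random choice. *Econometrica* 81, 341–361.

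Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24, 265–272.

Chambers, C., Y. Masatlioglu and C. Turansick (2024). Correlated choice. *Theoretical Economics* 19; arXiv:2103.05084.

Dudley, R. (2002). *Real Analysis and Probability*. Cambridge University Press.

Duraj, J. (2018). Dynamic random subjective expected utility. arXiv:1808.00296.

Frick, M., R. Iijima and T. Strzalecki (2019). Dynamic random utility. *Econometrica* 87, 1941–2002.

Gul, F. and W. Pesendorfer (2006). Random expected utility. *Econometrica* 74, 121–146.

Hausner, M. (1954). Multidimensional utilities. In R. Thrall, C. Coombs and R. Davis (eds.), *Decision Processes*. Wiley.

Kashaev, N., V. Aguiar, M. Plávala and C. Gauthier (2023). Dynamic and stochastic rational behavior. arXiv:2302.04417.

Li, R. (2022). Dynamic random choice. arXiv:2102.00143.

Lin, Y.-H. (2020). Random non-expected utility: non-uniqueness. arXiv:2009.04173.

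Lu, J. (2016). Random choice and private information. *Econometrica* 84, 1983–2027.

Lu, J. and K. Saito (forthcoming). A repeated-choice foundation for stochastic choice. *Theoretical Economics*.
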